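# Isometrically universal Banach spaces with optimal upper estimates and optimal Szlenk index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeman, Odell, Schlumprecht and Zsák characterized, up to isomorphism, the subspaces and quotients of spaces with a shrinking FDD satisfying $V$-upper block estimates. We prove an isometric version with the optimal constant, and we remove the hypotheses that $V$ be block stable and shrinking. As an application we determine the least Szlenk index of an isometrically universal space for an arbitrary class of separable spaces of bounded Szlenk index. In particular, one space of index $\omega^{\alpha+1}$ has every separable space of index at most $\omega^\alpha$ both as an isometric subspace and as an isometric quotient.

## 1. Introduction

All spaces are real, and $V=(v_i)$ is a normalized 1-unconditional basic sequence. It is *$D$-right dominant* if $(v_{m_i})$ is $D$-dominated by $(v_{n_i})$ whenever $(m_i)$ and $(n_i)$ are increasing and $m_i\le n_i$. We use the terminology of [FOSZ], omitting the word "subsequential".

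A finite-dimensional decomposition (FDD) satisfies *$C$-$V$-upper block estimates* if every normalized block sequence $(z_i)$ is $C$-dominated by $(v_{\min\operatorname{supp}z_i})$.

A *weakly null even tree* in $X$ is a family of unit vectors $x_{n_1,\dots,n_{2i}}$, where $n_1<\dots<n_{2i}$, which is weakly null in its last index. The space $X$ satisfies *$C$-$V$-upper tree estimates* if, for each such tree, there are $n_1<n_2<\cdots$ such that $(x_{n_1,\dots,n_{2i}})_i$ is $C$-dominated by $(v_{n_{2i-1}})_i$.

### Previous results

**Theorem** [FOSZ, Theorem 1.1]. *Let $V$ be right dominant, block stable and shrinking, and let $X^*$ be separable. The following are equivalent.*

1. *$X$ satisfies $V$-upper tree estimates.*
2. *$X$ is a quotient of a space with separable dual and $V$-upper tree estimates.*
3. *$X$ is a quotient of a space with a shrinking FDD satisfying $V$-upper block estimates.*
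4. *$X^*$ embeds $w^*$-continuously into a space with a boundedly complete FDD satisfying $V^*$-lower block estimates.*
5. *$X$ embeds into a space with a shrinking FDD satisfying $V$-upper block estimates.*

From this, [FOSZ] obtained a space of Szlenk index at most $\omega^{\alpha\omega+1}$ that is universal for separable spaces of index at most $\omega^{\alpha\omega}$. The strongest later results known to me are these.

- Causey [C1] replaced block stability by the assumption that $V$ itself satisfies $V$-upper block estimates. He obtained a universal space of index $\omega^{\alpha+1}$ for separable spaces of index at most $\omega^\alpha$, and showed in [C2] that this index cannot be lowered.
- Schlumprecht [Sch] embedded every space with separable dual into a space with a shrinking basis and the same Szlenk index.
- Causey and Navoyan [CN] used mixed Schreier spaces to construct spaces of optimal index that are universal for both subspaces and quotients. Causey and Lancien [CL] constructed such a doubly universal space for $\ell_p$-upper tree estimates.

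All of these results are isomorphic. On the isometric side, Kurka [K2] proved that the separable spaces of index at most a given countable ordinal embed isometrically into one space with a monotone shrinking basis. His proof uses descriptive set theory and gives neither upper estimates nor an explicit bound on the index of that space.

### New results

The optimal constant comes from allowing trees to have a root. Let $\tau_V(X)$ be the infimum of all $C\ge1$ with the following property. For every $x_0\in S_X$ and every weakly null even tree in $X$, there are $1<n_1<n_2<\cdots$ such that
$$
(x_0,\ x_{n_1,n_2},\ x_{n_1,n_2,n_3,n_4},\dots)\quad\text{is $C$-dominated by}\quad(v_1,v_{n_1},v_{n_3},\dots).
$$
For 1-right dominant $V$, this differs from the usual tree constant by at most 1 (Lemma 2.1).

**Theorem A.** *Let $V$ be 1-right dominant and weakly null, and let $C>1$. There is a space $U=U(V,C)$ with a monotone shrinking basis, a blocking of which satisfies $C$-$V$-upper block estimates, such that every $X$ with separable dual and $\tau_V(X)<C$ is*

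1. *isometric to a subspace of $U$;*
2. *isometric to a quotient of $U$;*
3. *isometric to a 1-complemented subspace of $U$, if $X^*$ has the approximation property.*

*Conversely, $\tau_V(X)\le C$ for every subspace $X$ of a space with an FDD satisfying $C$-$V$-upper block estimates.*

Thus $\tau_V(X)$ is exactly the infimum of the block constants of FDD spaces containing $X$.

**Corollary B.** *The theorem of [FOSZ] stated above holds for every right dominant $V$. Neither block stability nor the shrinking property is needed.*

For example, both results apply to the Lorentz space $\ell_{2,1}$. Its basis is symmetric and weakly null, but has a block basis equivalent to that of $\ell_1$, so it is covered by neither [FOSZ] nor [C1].

**Theorem C.** *Let $1\le\alpha<\omega_1$ and let $\mathcal C$ be any class of separable Banach spaces. The following are equivalent.*

- (a) *$\sup_{X\in\mathcal C}\operatorname{Sz}(X,\varepsilon)<\omega^\alpha$ for every $\varepsilon>0$.*
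- (b) *Some separable $U$ with $\operatorname{Sz}(U)\le\omega^\alpha$ contains every member of $\mathcal C$ isometrically.*
- (c) *Some $U$ with a monotone shrinking basis and $\operatorname{Sz}(U)\le\omega^\alpha$ satisfies conclusions 1–3 of Theorem A for every $X\in\mathcal C$.*

**Corollary D.** *For each $\alpha<\omega_1$ there is a space with a monotone shrinking basis and Szlenk index $\omega^{\alpha+1}$ which has every separable space of index at most $\omega^\alpha$ as an isometric subspace and as an isometric quotient.*

This is Theorem C for $\alpha+1$, and the index cannot be smaller by [C2]. Taking $\mathcal C=\{X\}$ in Theorem C gives an isometric form of Schlumprecht's result.

Section 7 shows that the infimum in Theorem A need not be attained, that $U$ must in general depend on $C$ even for isomorphic embeddings, and that right dominance cannot be omitted.

### Method and credit

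Cutting functionals at almost vanishing coordinates goes back to Johnson [J]. Schlumprecht [Sch] used such functionals to norm a superspace of $X$. We add two devices. A weighted hierarchy of gap widths removes the loss in the constant, and averaging over random cuts gives the quotient map from the same construction.

We also use the games of [OS, FOSZ], Pełczyński's splitting into rank-one operators [P], Schechtman's tree construction [Sc], and Kurka's idea of passing to rational monotone bases [K1].

## 2. Preliminaries

Unless stated otherwise, $V$ is now 1-right dominant. We often use the inequality $\|\sum c_iv_i\|\ge\max|c_i|$.

Given nonzero finite-dimensional spaces $Z_k$, write $Z(a,b]=\bigoplus_{a<k\le b}Z_k$, and let $Z(a,\infty)$ be the algebraic sum over $k>a$. Let $P_k$ be the projection onto $Z(0,k]$.

A *scale* is an integer sequence $\kappa$ with $1=\kappa_0<\kappa_1<\cdots$. A seminorm $M$ on $Z(0,\infty)$ satisfies the *$(C,\kappa)$-estimate* if
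$$
M\Big(\sum_{i=1}^n z_i\Big)\le C\Big\|\sum_{i=1}^nM(z_i)v_{\kappa_{k_{i-1}}}\Big\|
$$
whenever $0=k_0<\dots<k_n$ and $z_i\in Z(k_{i-1},k_i]$. We use three elementary facts.

- For an FDD, $C$-$V$-upper block estimates are equivalent to the $(C,\kappa)$-estimate with $\kappa_k=k+1$. To see this, perturb $z_i$ so that its support starts at $k_{i-1}+1$.
- The estimate passes to maxima of seminorms. A maximum of seminorms that each depend on one coordinate satisfies it with $C=1$.
- If $M$ satisfies the $(C,\kappa)$-estimate and $M\le M'\le\lambda M$, then $M'$ satisfies the $(\lambda C,\kappa)$-estimate.

**Lemma 2.1.**

(a) *If $\tau_V(X)<C$, then $X$ satisfies $C$-$V$-upper tree estimates. If $X$ satisfies these estimates, then $\tau_V(X)\le C+1$.*

(b) *Let $Z$ have an FDD satisfying $C$-$V$-upper block estimates. Then $\tau_V(X)\le C$ for subspaces $X$ of $Z$, and $\tau_V(X)<\infty$ for quotients $X$ of $Z$.*

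*Proof.* (a) The first assertion is clear. For the second, apply the hypothesis to the shifted tree $(x_{n_1+1,\dots,n_{2i}+1})$. By right dominance, this gives a $C$-dominated branch of the original tree with first index greater than 1. Adding $x_0$ increases the constant by at most 1.

(b) Let $X\subset Z$, and fix a root $x_0$, a tree and $\varepsilon>0$. Choose a unit vector $z_0\in Z(0,m_0]$ within $\varepsilon/2$ of $x_0$. Recursively choose $n_{2i-1}>m_{i-1}$, and then $n_{2i}$ so large that $x_{n_1,\dots,n_{2i}}$ is within $\varepsilon2^{-i-1}$ of a unit vector $z_i\in Z(m_{i-1},m_i]$, for some $m_i$. The resulting rooted branch is $(C+\varepsilon)$-dominated as required.

Now let $Q:Z\to X$ satisfy $B_X\subset Q(cB_Z)$. Given a weakly null sequence $(x_n)\subset S_X$ and $m\in\mathbb N$, choose lifts $z_n\in cB_Z$, and pass to a subsequence along which $P_mz_n$ converges. There are convex combinations $z'$ of arbitrarily late $z_n$ with $\|Qz'\|$ arbitrarily small. Considering $z_n-z'$, we see that for every $\varepsilon>0$ infinitely many $x_n$ lie within $\varepsilon$ of $Q(3cB_Z\cap Z(m,\infty))$. The preceding recursion now gives $\tau_V(X)\le3c\|Q\|C$. ∎

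## 3. Blocking a Markushevich basis

Let $X$ be infinite-dimensional with separable dual, and let $\tau_V(X)<C_1$. Fix $0<\delta\le1/2$ and put $\delta_j=\delta4^{-j}$.

The space $X$ has a shrinking Markushevich basis [HMVZ, Chapter 1]. This is a biorthogonal system $(e_i,e_i^*)$ such that $X_0=\operatorname{span}(e_i)$ and $Y_0=\operatorname{span}(e_i^*)$ are norm dense in $X$ and $X^*$. Given $0=\nu_0<\nu_1<\cdots$, put
$$
X(a,b]=\operatorname{span}\{e_i:\nu_a<i\le\nu_b\},\qquad
Y(a,b]=\operatorname{span}\{e_i^*:\nu_a<i\le\nu_b\}.
$$
The algebraic spans $X(a,\infty)$ and $Y(a,\infty)$ are defined similarly. An index $a=-1$ is always read as $0$. Let $\pi_j$ be the coordinate projection onto $X(0,j]$. By the Hahn–Banach theorem,
$$
|f|_a:=\|f|_{X(a,\infty)}\|=\operatorname{dist}(f,Y(0,a])\qquad(f\in X^*).
$$

**Lemma 3.1.** *One can choose $(\nu_j)$ and a scale $K$ so that the following hold for all $j\ge1$.*

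(a) *If $0\le a<j$ and $f\in Y(0,j]$, some $x\in X(a,j+1]$ satisfies $\|x\|\le1$ and $|f|_a\le(1+\delta_j)f(x)$.*

(b) *Every functional on $X(0,j]$ extends to an element of $Y(0,j+1]$ of at most twice its norm.*

(c) *There is a map $L_j:X_0\to X(0,j+1]$, equal to the identity on $X(0,j]$, with $\|L_jx\|\le(1+\delta_j)\|x\|$ and $x-L_jx\in X(j,\infty)$. It can be taken linear if $X^*$ has the approximation property.*

(d) *If $0=b_0\le a_1<b_1<a_2<\dots<a_n<b_n$ and $x_i\in X(a_i,b_i]$, then*
$$
\Big\|\sum x_i\Big\|\le C_1\Big\|\sum\|x_i\|v_{K_{b_{i-1}}}\Big\|.
$$

*Proof.* Each condition will hold if $\nu_{j+1}$ and $K_j$ are sufficiently large in terms of the earlier choices.

Condition (a) follows from compactness of the unit sphere of $(Y(0,j]/Y(0,a],|\cdot|_a)$. Likewise we can make $Y(0,j+1]$ 2-norming for $X(0,j]$, which gives (b) by duality.

The dual form of (a), with $a=0$, says that every functional on $Y(0,j]$ is represented by a vector of $X(0,j+1]$ of at most $1+\delta_j$ times its norm. This gives (c), apart from linearity.

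Suppose $X^*$ has the approximation property. As it is a separable dual, there are finite-rank contractions $T_n$ on $X$ such that $T_n$ and $T_n^*$ converge strongly to the identities (Grothendieck; see [Cas, Section 3]). Write $\pi=\pi_j$. Perturbing some $T_n$, we obtain a finite-rank $T$ with range in $X_0$ for which $\|T\|-1$, $\|T\pi-\pi\|$ and $\|\pi T-\pi\|$ are as small as desired. Put
$$
L_j=\pi+(I-\pi)T(I-\pi)=T+(\pi-\pi T)+(I-\pi)(\pi-T\pi).
$$
Then $\|L_j\|\le1+\delta_j$ and $\pi L_j=L_j\pi=\pi$. Choose $\nu_{j+1}$ so that $X(0,j+1]$ contains the range of $L_j$.

For (d), fix $\tau_V(X)<C_0<C_1$ and consider the following game. Put $k_1=1$, and let player P choose a unit vector $y_1\in X_0$. In round $i\ge2$, player S chooses integers $k_i>k_{i-1}$ and $m_i$. Then P chooses a unit vector $y_i\in\operatorname{span}\{e_l:l>m_i\}$. Player S wins if $(y_i)$ is $C_0$-dominated by $(v_{k_i})$.

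The game is closed, hence determined by the Gale–Stewart theorem. Suppose P had a winning strategy. Its first move and its answers to the moves $(n_1,n_2),(n_3,n_4),\dots$ would give a root and a weakly null even tree contradicting $\tau_V(X)<C_0$. (The part of the tree with $n_1=1$ can be filled in arbitrarily.) So S has a winning strategy, which we fix.

Once $\nu_j$ is chosen, take a finite set $D_j\supset D_{j-1}$ of unit vectors in $X(0,j]$ which contains a $(C_1-C_0)2^{-j}$-net of the sphere of each $X(a,j]$, $a<j$. Consider the finitely many positions, consistent with the strategy, in which P has played at most $j$ vectors, all from $D_j$. Require $k\le K_j$ and $m\le\nu_{j+1}$ for each answer $(k,m)$ of S to such a position.

Given $x_i$ as in (d), choose $y_i\in D_{b_i}\cap X(a_i,b_i]$ with
$$
\big\|x_i-\|x_i\|y_i\big\|\le(C_1-C_0)2^{-b_i}\|x_i\|.
$$
By induction, $(y_i)$ is a legal play against the strategy, because $m_i\le\nu_{b_{i-1}+1}\le\nu_{a_i}$. Moreover $k_i\le K_{b_{i-1}}$. Right dominance and the triangle inequality give (d). ∎

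We record two consequences. If $g\in Y(0,j]$ and $t\in Y(j+1,\infty)$, then (a) gives
$$
|g|_a\le(1+\delta_j)|g+t|_a\quad(a\ge0),\qquad\text{and hence}\qquad\|t\|\le3|t|_j.\tag{3.1}
$$

Next, if $f\in X^*$ and $2\le a<b$, there is
$$
h\in Y(a-1,b+1]\quad\text{with}\quad h=f\text{ on }X(a,b],\qquad\|h\|\le6\|f|_{X(a,b]}\|.\tag{3.2}
$$
Indeed, by Hahn–Banach and (b), $f|_{X(a,b]}$ has an extension $g\in Y(0,b+1]$ of at most twice its norm. By (b) again, $g|_{X(0,a-1]}$ has an extension $g'\in Y(0,a]$ with $\|g'\|\le2\|g\|$. Take $h=g-g'$.

## 4. The main construction

**Proposition 4.1.** *Let $X$ be infinite-dimensional with separable dual, and let $\tau_V(X)<C_1<C_2$. For every sufficiently small $\delta>0$ there are a scale $\kappa$ and spaces $Z,W$ with the following properties.*

- *Both have FDDs satisfying the $(C_2,\kappa)$-estimate and $\|P_k\|\le1+4\delta_k$.*
- *$X$ is isometric to a subspace of $Z$ and to a quotient of $W$.*
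- *If $X^*$ has the approximation property, $X$ is isometric to a 1-complemented subspace of $W$.*

*Proof.* Fix $\theta\in(C_1/C_2,1)$ and an integer $R$ with $\theta^R\le1/3$. Let $\delta\le1/2$ satisfy
$$
(1+7\delta)C'\le C_2,\qquad\text{where }C'=\theta^{-1}(1+\delta)^2C_1.
$$
Apply Lemma 3.1. Define gap widths $\ell_r=2(R-r)+3$ for $0\le r\le R$, and put $\ell=\ell_0$.

**Step 1: random cuts.** For $j\ge\ell+2$ let $\phi_j(f)=\|f|_{X(j-\ell,j]}\|$. For $f\in Y_0$, use (3.2) to choose $h_j(f)\in Y(j-\ell-1,j+1]$ which agrees with $f$ on $X(j-\ell,j]$ and has norm at most $6\phi_j(f)$.

The functions $\phi_j$ are $w^*$-continuous, uniformly bounded and pointwise null on $B_{X^*}$. So they are weakly null in $C(B_{X^*})$. By Mazur's theorem there are finite sets $\Sigma_0=\{0\},\Sigma_1,\Sigma_2,\dots$ with $\min\Sigma_k\ge\max\Sigma_{k-1}+\ell+3$, and probabilities $\mu_k$ on $\Sigma_k$, such that
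$$
\int\|h_j(f)\|\,d\mu_k(j)\le\delta_k\|f\|\qquad(f\in Y_0,\ k\ge1).\tag{4.1}
$$
Give $\Sigma=\prod_{k\ge0}\Sigma_k$ the product measure $\mu$, and put $\kappa_k=K_{\max\Sigma_k}$.

For $\sigma\in\Sigma$, let $Y_{\sigma,r}$ consist of those $f\in Y_0$ which vanish on $X(\sigma_k-\ell_r,\sigma_k]$ for every $k\ge1$. These spaces increase with $r$. Each $f\in Y_{\sigma,r}$ is a finite sum
$$
f=\sum_kf_k,\qquad f_k\in Y(\sigma_{k-1},\sigma_k-\ell_r].
$$
For arbitrary $f\in Y_0$, the spacing of the sets $\Sigma_k$ gives
$$
f^\sigma:=f-\sum_{k\ge1}h_{\sigma_k}(f)\in Y_{\sigma,0}.
$$
This sum is also finite.

**Step 2: a hierarchy of seminorms.** Let $W_k$ be the finite-dimensional space of functions $w_k$ on $\Sigma_{k-1}\times\Sigma_k$ such that $w_k(i,j)\in X(i-1,j]$. For $w=(w_k)\in W(0,\infty)$ put
$$
w(\sigma)=\sum_kw_k(\sigma_{k-1},\sigma_k)\in X_0.
$$
Comparing supports shows that
$$
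f_l\big(w_k(\sigma_{k-1},\sigma_k)\big)=0\qquad(f\in Y_{\sigma,R},\ l\ne k).\tag{4.2}
$$
Define
$$
\begin{aligned}
N_r(w)&=\sup\{f(w(\sigma)):\sigma\in\Sigma,\ f\in Y_{\sigma,r},\ \|f\|\le1\}\qquad(0\le r<R),\\
N_R(w)&=\sup\{f(w(\sigma)):\sigma\in\Sigma,\ q\ge0,\ f\in Y_{\sigma,R}\cap Y(\sigma_q,\infty),\ |f|_{\sigma_q-1}\le1\},\\
N(w)&=\max_{0\le r\le R}\theta^rN_r(w).
\end{aligned}
$$
By (3.1), the functionals defining $N_R$ have norm at most 3. Since $\theta^R\le1/3$,
$$
N(w)\le\sup_\sigma\|w(\sigma)\|.\tag{4.3}
$$
By (4.2), $f((P_kw)(\sigma))=(f_1+\dots+f_k)(w(\sigma))$. Applying (3.1) with $j=\sigma_k-1\ge k$ gives
$$
N(P_kw)\le(1+\delta_k)N(w).\tag{4.4}
$$

**Step 3: $N$ satisfies the $(C',\kappa)$-estimate.** Let $w=\sum_{i=1}^nw^i$, where $w^i\in W(k_{i-1},k_i]$ and $0=k_0<\dots<k_n$. Fix $r$, and put $r'=\min\{r+1,R\}$ and $c_i=N_{r'}(w^i)$. Since $\theta^rN_{r'}\le\theta^{-1}N$, it suffices to prove
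$$
N_r(w)\le(1+\delta)^2C_1\Big\|\sum c_iv_{\kappa_{k_{i-1}}}\Big\|.\tag{4.5}
$$

Take $\sigma$ and $f$, and also $q$ if $r=R$, as in the definition of $N_r$. Put
$$
t_i=\sum_{k_{i-1}<k\le k_i}f_k,\qquad b_i=\sigma_{k_i}-\ell_r+1\qquad(1\le i\le n).
$$
Put $a_1=0$ and $a_i=b_{i-1}+1$ for $i\ge2$. By (4.2), $f(w(\sigma))=\sum_it_i(w^i(\sigma))$.

If $r<R$, put $p=1$. If $r=R$, we may assume $q<k_n$, as otherwise $f(w(\sigma))=0$. In this case choose $p$ with $k_{p-1}\le q<k_p$, and increase $a_p$ to $\max\{\sigma_q-1,0\}$. In both cases, $t_i=0$ for $i<p$ and $|f|_{a_p}\le1$. Also $t_i\in Y(0,b_i-1]$ and $a_i<b_i-1$ for all $i$.

We claim that
$$
t_i(w^i(\sigma))\le(1+\delta)|t_i|_{a_i}\,c_i\qquad(i\ge p).\tag{4.6}
$$
For $r=R$ this follows from the definition of $N_R$, since $a_i=\sigma_{k_{i-1}}-1$ for $i>p$. It is also immediate when $r<R$ and $i=1$.

Suppose $r<R$ and $i\ge2$, and write $k=k_{i-1}$. Then $a_i=\sigma_k-\ell_{r+1}$. Choose $g\in Y(0,a_i]$ such that $F=g+t_i$ has norm $|t_i|_{a_i}$. The functional $F$ vanishes on $X(\sigma_l-\ell_{r+1},\sigma_l]$ for all $l\ge k$.

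We now move the earlier cuts. By (4.1), for $1\le l<k$ there is $\sigma'_l\in\Sigma_l$ with $\|h_{\sigma'_l}(F)\|\le\delta_l\|F\|$. Put $\sigma'_l=\sigma_l$ for all other $l$. Then
$$
F'=F-\sum_{1\le l<k}h_{\sigma'_l}(F)\in Y_{\sigma',r+1},\qquad\|F'\|\le(1+\delta)|t_i|_{a_i}.
$$
The vector $w^i(\sigma)$ depends only on the $\sigma_l$ with $l\ge k$. It belongs to $X(\sigma_k-1,\infty)$, on which $F'=t_i$. Therefore
$$
t_i(w^i(\sigma))=F'(w^i(\sigma'))\le\|F'\|N_{r+1}(w^i),
$$
where we use $q=0$ if $r+1=R$. This proves (4.6).

By Lemma 3.1(a), choose $x_i\in X(a_i,b_i]$ with $\|x_i\|\le1$ and $|t_i|_{a_i}\le(1+\delta)t_i(x_i)$. The support of $x_i$ misses that of $f-t_i$, so $t_i(x_i)=f(x_i)$. Since $|f|_{a_p}\le1$, we get
$$
f(w(\sigma))\le(1+\delta)^2f\Big(\sum_{i\ge p}c_ix_i\Big)\le(1+\delta)^2\Big\|\sum_{i\ge p}c_ix_i\Big\|.
$$
Now Lemma 3.1(d) and the inequalities $K_{b_{i-1}}\le\kappa_{k_{i-1}}$, with $b_0=0$, give (4.5).

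**Step 4: the quotient.** Put
$$
\|w\|_\infty=\max_{k,i,j}\|w_k(i,j)\|,\qquad M(w)=\max\{N(w),\tfrac13\|w\|_\infty\},\qquad Qw=\int w(\sigma)\,d\mu(\sigma).
$$
Let $f\in Y_0$ with $\|f\|\le1$, and put $H(\sigma)=\sum_k\|h_{\sigma_k}(f)\|$. The functional $h_{\sigma_k}(f)$ annihilates all summands of $w(\sigma)$ except possibly the $k$th and $(k+1)$st. Decomposing $f=f^\sigma+\sum_kh_{\sigma_k}(f)$, we obtain
$$
f(w(\sigma))\le(1+H(\sigma))N_0(w)+2H(\sigma)\|w\|_\infty.
$$
By (4.1), $\int H\,d\mu\le\delta$. Hence $\|Qw\|\le(1+7\delta)M(w)$.

Let $W$ be the completion of $W(0,\infty)$ under
$$
\|w\|_W=\max\Big\{M(w),\ \sup_k\frac{\|QP_kw\|}{1+\delta_k}\Big\}.
$$
By (4.4), $M\le\|\cdot\|_W\le(1+7\delta)M$ and $\|P_k\|\le1+\delta_k$. So $(W_k)$ is an FDD with the required estimates. Letting $k\to\infty$ in the definition shows that $\|Q\|\le1$.

For $x\in X_0$, put $y_0=0$ and $y_j=L_{j-1}x$ for $j\ge2$. Define $w_k(i,j)=y_j-y_i$. By Lemma 3.1(c), $w\in W(0,\infty)$ and $w(\sigma)=x$ for every $\sigma$. Thus $Qw=x$, and $N(w)\le\|x\|$ by (4.3). Moreover $\|w\|_\infty\le3\|x\|$ and
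$$
\|QP_kw\|=\Big\|\int y_j\,d\mu_k(j)\Big\|\le(1+\delta_k)\|x\|.
$$
Hence $\|w\|_W\le\|x\|$, so $Q$ induces an isometry of $W/\ker Q$ onto $X$.

If the $L_j$ are linear, the map $x\mapsto w$ extends to a contractive linear right inverse of $Q$. Its range is a 1-complemented isometric copy of $X$.

**Step 5: the embedding.** Let $G_k=Y(\min\Sigma_k-\ell-1,\max\Sigma_k+1]$, with the norm of $X^*$. For $z=(w,u)$ in the algebraic sum of the spaces $W_k\oplus G_k^*$, put
$$
M'(z)=\max\{N(w),\max_k\|u_k\|\}.
$$
For each $f\in Y_0$ with $\|f\|\le1$, use (4.1) to fix $\sigma=\sigma(f)$ with $\|h_{\sigma_k}(f)\|\le\delta_k$ for all $k\ge1$. Define
$$
\tilde f(w,u)=f^\sigma(w(\sigma))+\sum_ku_k(h_{\sigma_k}(f)).
$$
Then $|\tilde f(z)|\le(1+2\delta)M'(z)$. Set
$$
\|z\|_Z=\max\Big\{M'(z),\ \sup_{f,k}\frac{|\tilde f(P_kz)|}{1+4\delta_k}\Big\}.
$$
As before, $M'\le\|\cdot\|_Z\le(1+2\delta)M'$ and $\|P_kz\|_Z\le(1+4\delta_k)\|z\|_Z$. In particular, the null space of this seminorm is invariant under every $P_k$. Factoring it out and completing gives a space $Z$ with an FDD satisfying the required estimates.

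For $x\in X_0$ define $Jx=(w,u)$ by
$$
w_k(i,j)=\pi_jx-\pi_ix,\qquad u_k(h)=h(x).
$$
This is a linear map into the finitely supported vectors. Since $w(\sigma)=x$, (4.3) gives $M'(Jx)\le\|x\|$. Also $\tilde f(Jx)=f(x)$, so $\|Jx\|_Z\ge\|x\|$.

Finally, $\tilde f(P_kJx)=(g+h_{\sigma_k}(f))(x)$, where
$$
g=\sum_{l\le k}(f^\sigma)_l+\sum_{l<k}h_{\sigma_l}(f)\in Y(0,\sigma_k-1].
$$
Since $f-h_{\sigma_k}(f)-g\in Y(\sigma_k,\infty)$, (3.1) gives $\|g\|\le(1+\delta_k)^2$. Hence $\|g+h_{\sigma_k}(f)\|\le1+4\delta_k$. Thus $\|Jx\|_Z=\|x\|$, and $J$ extends to an isometric embedding of $X$. ∎

## 5. The universal space

Call a norm on $\mathbb R^d$ *rational* if it is the maximum of the absolute values of finitely many linear forms with rational coefficients. Call a basis rational if the norm on each of its initial spans is rational.

**Lemma 5.1.** *Let $0<\varepsilon\le1/4$ be rational, and put $\eta_k=\varepsilon2^{-k}$. Suppose $Z$ has an FDD satisfying the $(C_2,\kappa)$-estimate and $\|P_k\|\le1+\eta_k^2$. Then $Z$ is isometric to a 1-complemented subspace of a space $B$ with a rational monotone basis, a blocking of which satisfies the $((1+\varepsilon)^3C_2,\kappa)$-estimate.*

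*Proof.* Put $\lambda_k=1-4\eta_k^2$. The polygonal path with vertices
$$
0,\ \lambda_1P_1,\ \lambda_2P_1,\ \lambda_2P_2,\ \lambda_3P_2,\dots
$$
consists of operators of norm less than 1 and tends strongly to the identity. Its increments are
$$
A_k=\lambda_k(P_k-P_{k-1}),\qquad A'_k=3\eta_k^2P_k,
$$
and $\|A'_k\|<4\eta_k^2$.

Fix a basis of each $Z_k$. Expand each increment $A$ in these basis vectors as a finite sum of rank-one operators. Replace that sum by $m$ repetitions of itself, each divided by $m$. The partial sums are then within $O(1/m)$ of the segment $[0,1]A$.

Taking $m$ large enough for each increment, we get consecutive intervals $I_1<I'_1<I_2<I'_2<\cdots$ partitioning $\mathbb N$, and representations
$$
A_k=\sum_{i\in I_k}f_i\otimes y_i,\qquad A'_k=\sum_{i\in I'_k}f_i\otimes y_i,
$$
with the following properties.

- Each $y_i$ is one of the fixed basis vectors. It lies in $Z_k$ if $i\in I_k$, and in $Z(0,k]$ if $i\in I'_k$.
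- The operators $T_n=\sum_{i\le n}f_i\otimes y_i$ have norm less than 1 and converge strongly to the identity.
- The partial sums within $I'_k$ have norm at most $4\eta_k^2$.

Choose $\varepsilon\ge\gamma_1>\gamma_2>\dots>0$ with $(1+\gamma_n)\|T_n\|\le1$. For $n\in I_k\cup I'_k$, choose a norm $p_n$ on $Z(0,k]$, rational in the fixed basis, with
$$
(1+\gamma_{n+1})\|z\|\le p_n(z)\le(1+\gamma_n)\|z\|.
$$
For $a\in c_{00}$ put $S_na=\sum_{i\le n}a_iy_i$. Put $S'_na=\eta_k^{-1}\sum_{i\in I'_k,\,i\le n}a_iy_i$ if $n\in I'_k$, and $S'_na=0$ if $n\in I_k$. Let $B$ be the completion of $c_{00}$ under
$$
\|a\|_B=\sup_n\max\{p_n(S_na),p_n(S'_na)\}.
$$
This is a norm because $y_i\ne0$. Since $p_{n+1}\le p_n$ on the domain of $p_n$, the norm of $a|_{[1,m]}$ is the same expression with the supremum restricted to $n\le m$. So the unit vector basis is monotone and rational.

The map $Sa=\sum a_iy_i$ extends to a contraction $B\to Z$. For $z\in Z$, the truncations of $(f_i(z))_i$ have norm at most $\|z\|$, because $4(1+\varepsilon)\eta_k\le1$. They are Cauchy: if $m\in I_k\cup I'_k$, the part between $m$ and any later index has norm at most
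$$
(1+\varepsilon)\max\Big\{\sup_{n>m}\|T_nz-T_mz\|,\ 8\eta_k\|z\|\Big\}.
$$
Their limit defines a contractive linear right inverse of $S$. This gives the 1-complemented isometric copy of $Z$.

Block the basis by the sets $I_k\cup I'_k$. Let $a=\sum_ja^j$, with $a^j$ supported on the blocks $(k_{j-1},k_j]$, and put $\Lambda=\|\sum_j\|a^j\|_Bv_{\kappa_{k_{j-1}}}\|$. Each $S'_n$ depends on only one block, so $p_n(S'_na)\le\Lambda$.

Let $S^0_n$ be the part of $S_n$ that uses only indices in $\bigcup_kI_k$. Since $\sum_k\eta_k=\varepsilon$,
$$
\|S_nb-S^0_nb\|\le\varepsilon\sup_m\|S'_mb\|\qquad(b\in c_{00}).
$$
Thus $S^0_na^j\in Z(k_{j-1},k_j]$ has norm at most $(1+\varepsilon)\|a^j\|_B$. The estimate in $Z$ gives
$$
p_n(S_na)\le(1+\varepsilon)\big((1+\varepsilon)C_2+\varepsilon\big)\Lambda\le(1+\varepsilon)^3C_2\Lambda.\qquad∎
$$

**Proof of Theorem A.** A *node of length $k\ge1$* consists of

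- positive integers $d_1,\dots,d_k$,
- integers $1=\kappa_0<\dots<\kappa_k$, and
- a rational norm on $\mathbb R^{d_1}\oplus\dots\oplus\mathbb R^{d_k}$ for which the unit vector basis is monotone and this decomposition satisfies the $(C,\kappa)$-estimate.

The nodes form a countable tree under restriction. Write $q_s$ for the norm of the node $s$. Choose an injection $\iota$ from the nodes into $\mathbb N$ which increases along chains and satisfies $\iota(s)\ge\kappa_k$ for each node $s$ as above. This can be done recursively, after enumerating the nodes with predecessors first.

Put $U_{\iota(s)}=\mathbb R^{d_k}$, and put $U_m=\mathbb R$ for $m$ outside the range of $\iota$. If $s_1,\dots,s_k=s$ are the restrictions of $s$, write $u|_s=(u_{\iota(s_1)},\dots,u_{\iota(s_k)})$. Let $U$ be the completion of $U(0,\infty)$ under
$$
\|u\|=\max\Big\{\sup_sq_s(u|_s),\ \sup_{m\notin\operatorname{ran}\iota}|u_m|\Big\}.
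$$
The first supremum is finite, since only nodes with $u_{\iota(s)}\ne0$ matter.

The concatenated unit vector bases of the $U_m$ form a monotone basis, because a truncation of $u$ induces a truncation of each $u|_s$.

Any space $B$ with a rational monotone basis, a blocking of which satisfies a $(C,\kappa)$-estimate, determines an infinite branch of nodes. Every chain $s_1,\dots,s_k$ meets this branch in an initial segment. By monotonicity, the coordinates on the branch span an isometric copy of $B$, and the coordinate projection onto this copy is contractive.

To check the block estimate, let $0=m_0<\dots<m_n$ and $u^i\in U(m_{i-1},m_i]$. Fix a node $s$, and put $k_i=\#\{l:\iota(s_l)\le m_i\}$. Then $u^i|_s$ is supported on $(k_{i-1},k_i]$, and $\kappa_{k_{i-1}}\le m_{i-1}+1$ by the choice of $\iota$. Discard the indices with $k_{i-1}=k_i$, and apply the estimate for $q_s$ and right dominance. This gives
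$$
q_s\Big(\sum_iu^i|_s\Big)\le C\Big\|\sum_i\|u^i\|v_{m_{i-1}+1}\Big\|.
$$
So $(U_m)$ satisfies $C$-$V$-upper block estimates. As $V$ is weakly null, every normalized block sequence of $(U_m)$ is weakly null. Hence the FDD, and therefore the basis, is shrinking.

Let $X$ be infinite-dimensional with separable dual and $\tau_V(X)<C$. Choose $\tau_V(X)<C_1<C_2<C$ and a rational $\varepsilon\in(0,1/4]$ with $(1+\varepsilon)^3C_2\le C$. Apply Proposition 4.1 with $4\delta\le\varepsilon^2$. By Lemma 5.1, both $Z$ and $W$ are isometric to 1-complemented subspaces of $U$. This proves conclusions 1–3.

If $X$ is finite-dimensional, apply the result to $X\oplus_\infty c_0$, for which $\tau_V=1$ by Lemma 2.1(b). That lemma also gives the converse. ∎

## 6. The Szlenk index

For a $w^*$-compact set $K\subset X^*$, let $s_\varepsilon(K)$ be the set of points of $K$ all of whose relative $w^*$-neighbourhoods have diameter greater than $\varepsilon$. Iterate this operation, taking intersections at limit ordinals. Then $\operatorname{Sz}(X,\varepsilon)$ is the least $\beta$ with $s_\varepsilon^\beta(B_{X^*})=\emptyset$, and $\operatorname{Sz}(X)=\sup_\varepsilon\operatorname{Sz}(X,\varepsilon)$.

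We use the following standard facts about separable spaces (see [L]).

- $\operatorname{Sz}(X)<\omega_1$ if and only if $X^*$ is separable. In that case each $\operatorname{Sz}(X,\varepsilon)$ is a successor ordinal.
- If $X\subset U$, then $\operatorname{Sz}(X,\varepsilon)\le\operatorname{Sz}(U,\varepsilon/2)$.
- Samuel [Sa] proved that $\operatorname{Sz}(C[0,\omega^{\omega^\gamma}])=\omega^{\gamma+1}$ for $\gamma<\omega_1$. By the Bessaga–Pełczyński classification, it follows that $\operatorname{Sz}(C(K))\le\omega^\alpha$ whenever $K$ is a countable compact space of Cantor–Bendixson index less than $\omega^\alpha$.

Let $X^*$ be separable. For a finite set $F\subset B_X$ put
$$
K_\varepsilon(F)=\{f\in B_{X^*}:|f(x)|\ge\varepsilon\text{ for all }x\in F\}.
$$
If this set is nonempty, compactness gives a largest $\beta$ for which it meets $s_{\varepsilon/2}^\beta(B_{X^*})$. Denote this ordinal by $r_\varepsilon(F)$, so that $r_\varepsilon(F)<\operatorname{Sz}(X,\varepsilon/2)$. If the set is empty, put $r_\varepsilon(F)=-1$.

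**Lemma 6.1.** *If $r_\varepsilon(F)\ge0$ and $(x_m)\subset B_X$ is weakly null, then $r_\varepsilon(F\cup\{x_m\})<r_\varepsilon(F)$ for all large $m$.*

*Proof.* Let $\beta=r_\varepsilon(F)$. The compact set $T=K_\varepsilon(F)\cap s_{\varepsilon/2}^\beta(B_{X^*})$ misses the next derived set, so it is covered by finitely many sets of diameter at most $\varepsilon/2$. Hence $\limsup_m\sup_{f\in T}|f(x_m)|\le\varepsilon/2$. Thus $K_\varepsilon(F\cup\{x_m\})$ eventually misses $T$. ∎

Fix $1\le\alpha<\omega_1$ and ordinals $1\le\xi_1\le\xi_2\le\dots<\omega^\alpha$. We construct a variant of the mixed Schreier spaces of [CN].

Choose finite sets $0\in A_1\subset A_2\subset\cdots$ with union $[0,\omega^\alpha)$. Let $\mathcal F_n$ consist of the empty set and all sets $\{m_1<\dots<m_l\}$ for which there are ordinals
$$
\xi_n>\beta_1>\dots>\beta_l,\qquad\beta_i\in A_{m_i}.
$$
These families increase with $n$ and contain the singletons. They are closed under taking subsets and under moving elements to the right. By König's lemma, no infinite set has all its initial segments in $\mathcal F_n$. So $\mathcal F_n$ is compact in $2^{\mathbb N}$.

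For nonempty $F\in\mathcal F_n$, let $\rho(F)$ be the largest possible $\beta_l$, and put $\rho(\emptyset)=\xi_n$. Each $F$ has a neighbourhood in $\mathcal F_n$ whose other members are proper end-extensions of $F$, and these have smaller $\rho$. By induction, $\rho\ge\beta$ on the $\beta$th Cantor–Bendixson derivative. The Cantor–Bendixson index is therefore at most $\xi_n+1$, and
$$
\operatorname{Sz}(C(\mathcal F_n))\le\omega^\alpha.\tag{6.1}
$$

Define $V_\xi=(v_m)$ by
$$
\Big\|\sum c_mv_m\Big\|=\sum_{n\ge1}2^{-n}\max_{F\in\mathcal F_n}\sum_{m\in F}|c_m|.
$$
This sequence is normalized, 1-unconditional and 1-right dominant. The functions $\chi_m(F)=1_F(m)$ form a weakly null sequence in $C(\mathcal F_n)$. For convex coefficients $(c_m)$ and every $n$,
$$
\Big\|\sum c_mv_m\Big\|\le\Big\|\sum c_m\chi_m\Big\|_{C(\mathcal F_n)}+2^{-n}.\tag{6.2}
$$
So every subsequence of $V_\xi$ has convex combinations of arbitrarily small norm. Thus $V_\xi$ is weakly null.

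**Lemma 6.2.** *If $X$ is separable and $\operatorname{Sz}(X,2^{-n-1})\le\xi_n$ for all $n\ge n_0$, then $\tau_{V_\xi}(X)\le2^{n_0}+1$.*

*Proof.* Given a weakly null even tree, we choose a branch $x_i=x_{k_1,\dots,k_{2i}}$. At step $i$, consider the finitely many pairs $(n,F)$ with $n\le i$, $F\subset\{x_1,\dots,x_{i-1}\}$ and $r_{2^{-n}}(F)\ge0$. Choose $m_i=k_{2i-1}$ so large that all these ranks belong to $A_{m_i}$. By Lemma 6.1, choose $k_{2i}$ so that adjoining $x_i$ lowers each of them.

Let $f\in B_{X^*}$ and $n\ge n_0$. Suppose that $n\le i_1<\dots<i_l$ and $|f(x_{i_j})|\ge2^{-n}$ for all $j$. Then the ordinals
$$
\beta_j=r_{2^{-n}}(\{x_{i_1},\dots,x_{i_{j-1}}\})
$$
witness that $\{m_{i_1},\dots,m_{i_l}\}\in\mathcal F_n$.

For $t\in[0,1]$ we have $t\le2^{n_0-1}\sum_{n\ge n_0}2^{-n}1_{\{t\ge2^{-n}\}}$. Apply this with $t=|f(x_i)|$, and treat the indices $i<n$ separately. We obtain
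$$
\sum_i|c_if(x_i)|\le2^{n_0-1}\Big(\max_i|c_i|\sum_{n\ge1}\frac{n-1}{2^n}+\Big\|\sum c_iv_{m_i}\Big\|\Big)\le2^{n_0}\Big\|\sum c_iv_{m_i}\Big\|.
$$
Now apply Lemma 2.1(a). ∎

**Lemma 6.3.** *If $U$ has an FDD satisfying $V_\xi$-upper block estimates, then $\operatorname{Sz}(U)\le\omega^\alpha$.*

*Proof.* The FDD is shrinking. After renorming, assume it is monotone, with block constant $C$. Fix $\varepsilon>0$, put $\eta=\varepsilon/(20C)$, and choose $n$ with $2^{-n}\le\eta$. Ranks $r_\eta$ will be computed in $C(\mathcal F_n)$. We prove the following claim by induction on $\beta$.

*Claim.* Let $f\in s_\varepsilon^\beta(B_{U^*})$. Let $(u_i)_{i\le l}$ be a possibly empty normalized block sequence with $f(u_i)>\varepsilon/10$, and put $F=\{\chi_{\min\operatorname{supp}u_i}:i\le l\}$. Then $r_\eta(F)\ge\beta$.

For $\beta=0$, the block estimate and (6.2) show that every convex combination of $F$ has norm at least $\eta$. By Hahn–Banach, $K_\eta(F)\ne\emptyset$. The limit case is immediate.

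Suppose the claim holds for $\beta$, and let $f\in s_\varepsilon^{\beta+1}(B_{U^*})$. There are $f_j\in s_\varepsilon^\beta(B_{U^*})$ converging $w^*$ to $f$, with $\|f_j-f\|>\varepsilon/2$. By the shrinking property and Lemma 6.1, choose $m$ beyond the supports of the $u_i$ such that
$$
\|f|_{U(m,\infty)}\|<\varepsilon/10,\qquad r_\eta(F\cup\{\chi_{m'}\})<r_\eta(F)\quad\text{for all }m'>m.
$$
Since $\|(f_j-f)P_m\|\to0$ and $\|I-P_m\|\le2$, we have $\liminf_j\|(f_j-f)|_{U(m,\infty)}\|\ge\varepsilon/4$. So for large $j$ there is a unit vector $u_{l+1}\in U(m,\infty)$ such that $f_j(u_i)>\varepsilon/10$ for all $i\le l+1$. The induction hypothesis, applied to $f_j$, gives $r_\eta(F)>\beta$. This proves the claim.

Taking $l=0$ and using (6.1), we get $\operatorname{Sz}(U,\varepsilon)\le r_\eta(\emptyset)+1\le\omega^\alpha$. ∎

**Proof of Theorem C.** The implication (c)⇒(b) is trivial. If (b) holds, then
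$$
\sup_{X\in\mathcal C}\operatorname{Sz}(X,\varepsilon)\le\operatorname{Sz}(U,\varepsilon/2)<\omega^\alpha,
$$
because $\operatorname{Sz}(U,\varepsilon/2)$ is a successor. This is (a).

Assume (a), with $\mathcal C$ nonempty, and put $\xi_n=\sup_{X\in\mathcal C}\operatorname{Sz}(X,2^{-n-1})$. Every $X\in\mathcal C$ has separable dual, and $\tau_{V_\xi}(X)\le3$ by Lemma 6.2. By Theorem A and Lemma 6.3, the space $U(V_\xi,4)$ satisfies (c). ∎

**Proof of Corollary B.** Let $V$ be right dominant. Replace its norm by
$$
\sup\Big\{\Big\|\sum_{i\in A}c_iv_{\varphi(i)}\Big\|:\ A\text{ finite},\ \varphi:A\to\mathbb N\text{ strictly increasing},\ \varphi(i)\le i\Big\}.
$$
This equivalent norm makes $V$ normalized, 1-unconditional and 1-right dominant.

If $V$ is weakly null, Lemma 2.1(a) and Theorem A show that (1) implies (3) and (5).

Otherwise, unconditionality gives a scale $\kappa$, omitting infinitely many integers, such that $(v_{\kappa_i})$ is equivalent to the basis of $\ell_1$. By Theorem C, $X$ is a subspace and a quotient of a space $U$ with a shrinking basis $(u_i)$. By the triangle inequality, this basis satisfies a $(C,\kappa)$-estimate for some $C$. Order the basis of $U\oplus_\infty c_0$ so that $u_i$ has position $\kappa_i$. The computation in the proof of Theorem A shows that this basis satisfies $V$-upper block estimates. So (3) and (5) hold in this case too.

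Lemma 2.1 gives (3)⇒(1), (5)⇒(1) and (3)⇒(2). Applying (1)⇒(3) to the space in (2) gives (2)⇒(3). Finally, (3)⇔(4) is the duality between $V$-upper and $V^*$-lower block estimates, which holds for every normalized 1-unconditional $V$ [FOSZ, Proposition 2.2]. ∎

## 7. Sharpness

**The optimal constant need not be attained.** Let $V$ be the basis of $c_0$, and give $X=\mathbb R\oplus c_0$ the norm
$$
\|(t,x)\|=\max\Big\{\|x\|_\infty,\ |t|+\sum_n2^{-n}|x_n|\Big\}.
$$
The second seminorm tends to zero on weakly null sequences, so a gliding hump argument gives $\tau_V(X)=1$.

Suppose $Z$ has an FDD with $1$-$V$-upper block estimates. If $z_p$ is a coordinate of $z$ of largest norm, then $\|z\|\le\|z_p\|$ and
$$
2\|z_p\|\le\|z\|+\|2z_p-z\|\le\|z\|+\|z_p\|.
$$
So $Z$ is isometrically a $c_0$-sum. Consequently, for each $z\in S_Z$, we have $\|z+y\|=1$ for all small $y$ in some finite-codimensional subspace. In $X$, however, $\|(1,x)\|>1$ for every $x\ne0$. Thus $X$ does not embed isometrically into $Z$.

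**The space $U(V,C)$ must in general depend on $C$.** Take $\alpha=\omega^\omega$ and $\xi_n\uparrow\omega^\alpha$. By Lemma 6.2, every separable $X$ with $\operatorname{Sz}(X)<\omega^\alpha$ satisfies $V_\xi$-upper tree estimates. Suppose a space with $V_\xi$-upper block estimates contained all these spaces isomorphically. By Samuel's theorem and Lemma 6.3, its index would be exactly $\omega^{\omega^\omega}$. No Banach space has this index ([C2]; see also [CN, Remark 6.8]). So the existence of one universal space for all constants, proved in [FOSZ, Theorem 1.2] for block stable $V$, fails for general $V$.

**Right dominance cannot be omitted from Corollary B.** Let $V$ be the natural basis of $\ell_2\oplus_\infty c_0$, with the $\ell_2$ vectors in the even positions. Then $\ell_2$ satisfies $V$-upper tree estimates, as one sees by choosing every $n_{2i-1}$ even. In a space with $V$-upper block estimates, every normalized weakly null sequence has a subsequence that is a small perturbation of a block sequence whose supports start at odd integers. That subsequence is dominated by the basis of $c_0$. Hence such a space cannot contain $\ell_2$.
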